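\documentclass[12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\title[Congruent projections and sections of polytopes]
{A short proof of uniqueness for polytopes with congruent projections or sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Convex polytopes, congruent projections, congruent sections}

\begin{document}

\begin{abstract}
Myroshnychenko and Ryabogin proved that, for $2\le k\le d-1$, the congruence
classes of the $k$-dimensional projections of a convex polytope in $\E^d$
determine it up to a translation and a reflection in the origin. They also
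proved that the congruence classes of its $k$-dimensional central sections
determine it up to this reflection, if the origin is an interior point. We give
a short elementary proof of both theorems. It rests on one observation: when
finitely many lines are projected onto a generic hyperplane, the angles between
their projections are all different.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns two uniqueness questions of geometric tomography
\cite[Problems 3.2 and 7.3]{Ga}. In both of them $2\le k\le d-1$.

\begin{problem}\label{pr1}
Two convex bodies $K,L\subset\E^d$ have congruent projections onto each
$k$-dimensional subspace. Must $K$ be a translate of $L$ or of $-L$?
\end{problem}

\begin{problem}\label{pr2}
Two star bodies $K,L\subset\E^d$ have congruent sections by each
$k$-dimensional subspace. Must $K$ be equal to $L$ or to $-L$?
\end{problem}

Two subsets of a subspace $H$ are called {\it congruent} if one is carried onto
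the other by a map $x\mapsto\varphi(x)+t$, where $\varphi$ is an orthogonal
transformation of $H$ and $t\in H$. In particular, the map may reverse
orientation and may move the origin.

Projections that are translates of each other were treated by Nakajima and
S\"uss, see \cite{R}. Affirmative results for orientation preserving congruences
are due to Golubyatnikov \cite{Go} and to Alfonseca, Cordier and Ryabogin
\cite{ACR}, among others. For general convex bodies, Zhang \cite{Z} gave
counterexamples to both problems with $k=d-1$. For polytopes, Myroshnychenko and
Ryabogin \cite{MR} answered both questions affirmatively. Their result on
projections is

\begin{theorem}\label{th1}
Suppose that $2\le k\le d-1$ and that $P,Q\subset\E^d$ are convex polytopes with
$P|H$ congruent to $Q|H$ for each $k$-dimensional subspace $H$. Then $P$ is a
translate of $Q$ or of $-Q$.
\end{theorem}

Their result on sections is

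\begin{theorem}\label{th2}
Suppose that $2\le k\le d-1$, that the origin is an interior point of the convex
polytopes $P,Q\subset\E^d$, and that $P\cap H$ is congruent to $Q\cap H$ for
each $k$-dimensional subspace $H$. Then $P=Q$ or $P=-Q$.
\end{theorem}

The only earlier proofs known to us are those of \cite{MR}. There a Baire
category argument produces an open set of hyperplanes on which the congruences
match the vertices in the same way, and distances between matched vertices are
compared. For projections this is followed by Minkowski's uniqueness theorem.
For sections it leads to a long case analysis of quadruples of lines. Both
proofs end with a theorem on a functional equation from \cite{M1}.

We give proofs that need none of these steps. We compare angles instead of
distances, and we do so in one generic hyperplane at a time. There the linear
part of a congruence has to be $\pm I$. The same lemma shows this for
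projections, through the differences of vertices, and for sections, through the
normals of facets. What remains is to control the translation, which takes a few
lines in each case.

Three ideas are taken from \cite{MR}: the reduction to $k=d-1$, the removal of
a nowhere dense algebraic set of directions, and the exclusion of right angles
in order to make signs agree. Angles regarded as analytic functions of the
viewpoint were used by Myroshnychenko \cite{M2} to recover a polytope from its
sight cones. The principle that generic unlabeled measurements determine their
labels is familiar from distance geometry, see Boutin and Kemper \cite{BK}. No
result of these papers is used below.

Section 2 contains the statement about angles and its consequence for orthogonal
maps. Theorem \ref{th1} is proved in Section 3 and Theorem \ref{th2} in
Section 4.

\subsection{Notation}
The scalar product in $\E^d$ is $x\cdot y$, the identity map is $I$, and $A|H$
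is the orthogonal projection of a set $A$ onto a subspace $H$. For a non-zero
vector $\xi$, not necessarily of unit length, we write
$$
x_\xi=x-\frac{x\cdot\xi}{|\xi|^2}\,\xi,\qquad A_\xi=A|\xi^\perp
$$
for the projections of a point and of a set onto the hyperplane $\xi^\perp$.
The segment with endpoints $x$ and $y$ is $xy$. The letter $\eps$ denotes a sign
$\pm1$. Throughout, $d\ge3$.

\section{Definitions and Auxiliary Results}

As in \cite{MR}, a {\it convex polytope} is the convex hull of a finite set, and
its interior is assumed to be non-empty. Its support function is
$h_P(u)=\max_{x\in P}x\cdot u$. If the origin is an interior point, its radial
function $\rho_P(u)=\max\{\lambda>0:\lambda u\in P\}$ is continuous for
$u\ne0$. Each of these functions determines $P$. A {\it facet hyperplane} is the
affine hull of a facet. The {\it normal line} of a hyperplane is the line
through the origin orthogonal to it.

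We use the following textbook facts about a convex polytope $P\subset\E^d$
(see, for instance, \cite{Zi}).

\begin{itemize}
\item[(a)] Each vertex of $P_\xi$ is the projection of a vertex of $P$.
\item[(b)] At least $d$ edges meet at each vertex of $P$, and no two of them are
parallel. The normals of the facets containing an edge span the orthogonal
complement of the direction of that edge.
\item[(c)] Let $H$ be a hyperplane through an interior point of $P$. Each facet
hyperplane of $P\cap H$ in $H$ has the form $\Pi\cap H$, where $\Pi$ is a facet
hyperplane of $P$. Conversely, if the facet $\Pi\cap P$ has points strictly on
both sides of $H$, then $\Pi\cap H$ is a facet hyperplane of $P\cap H$.
\end{itemize}

Let $\cL$ be a finite non-empty family of lines through the origin. We call
$\xi$ {\it generic for $\cL$} if it lies on no line of $\cL$ and the angles
$\angle(l_\xi,m_\xi)\in[0,\pi/2]$, taken over all two-element subsets
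$\{l,m\}\subset\cL$, are different from each other, from $0$, and from $\pi/2$.

\begin{lemma}\label{angles}
The vectors that are generic for $\cL$ form an open dense subset of $\E^d$.
\end{lemma}

\begin{proof}
Let $D$ be the complement of the union of the lines of $\cL$. For distinct lines
$l=\mathbb{R}a$ and $m=\mathbb{R}b$ of $\cL$, consider the rational function
$$
c_{lm}(\xi)=\cos^2\angle(l_\xi,m_\xi)
=\frac{(a_\xi\cdot b_\xi)^2}{|a_\xi|^2\,|b_\xi|^2},\qquad \xi\in D.
$$
It has a limit at every point outside $l\cup m$. We show that it has no limit at
$a$. Take a non-zero $e\perp a$ and put $\xi=a+se$, which belongs to $D$ for
small $s\ne0$. Since $\xi$ projects to zero, $a_\xi=-s\,e_\xi$. As $s\to0$ we
have $e_\xi\to e$ and $b_\xi\to b_a\neq0$, so
$$
c_{lm}(a+se)\longrightarrow\frac{(e\cdot b_a)^2}{|e|^2\,|b_a|^2}.
$$
This limit equals $1$ for $e=b_a$. It equals $0$ for $e$ orthogonal to both $a$
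and $b$, and such an $e$ exists because $d\ge3$.

The same argument applies to every non-zero point of $l\cup m$. Thus $c_{lm}$ is
not constant, and the pair $\{l,m\}$ can be read off from the points where it
has no limit. The functions $c_{lm}$ and the constants $0$ and $1$ are therefore
finitely many distinct rational functions. Any two of them take different values
on an open dense subset of $D$, since a non-zero polynomial cannot vanish on a
non-empty open set. The lemma follows.
\end{proof}

The next statement is the common core of the two proofs.

\begin{lemma}\label{rigid}
Let $\xi$ be generic for $\cL$, and let $\cM\subset\cL$ consist of at least
three lines whose projections span $\xi^\perp$. Let $\varphi$ be an orthogonal
transformation of $\xi^\perp$, and suppose that for each $l\in\cM$ there is
$l'\in\cL$ with $\varphi(l_\xi)=l'_\xi$. Then $l'=l$ for all $l\in\cM$, and
$\varphi=\pm I$.
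\end{lemma}

\begin{proof}
For distinct $l,m\in\cM$ we have
$\angle(l'_\xi,m'_\xi)=\angle(l_\xi,m_\xi)\ne0$, so $\{l',m'\}=\{l,m\}$ by
genericity. Taking a third line $n\in\cM$, we get
$l'\in\{l,m\}\cap\{l,n\}=\{l\}$. Hence $\varphi$ acts on each line $l_\xi$,
$l\in\cM$, as multiplication by $1$ or by $-1$. Two lines with opposite signs
would be orthogonal, which genericity forbids. So the sign is the same for all
these lines, and they span $\xi^\perp$.
\end{proof}

\section{Proof of Theorem \ref{th1}}

Until Section \ref{lowproj} we assume that $k=d-1$.

\subsection{Main idea}
By Lemma \ref{rigid}, a generic projection of $Q$ is a translate of the
corresponding projection of $P$ or of $-P$. Any two directions lie in a common
hyperplane, and this forces one sign and one translation to work for all
directions.

\subsection{Proof}
Let $\cL$ consist of the lines spanned by the differences of two distinct
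vertices of $P$ and by the differences of two distinct vertices of $Q$.

{\it Step 1}. We show that if $\xi$ is generic for $\cL$, then
\begin{equation}\label{proj}
Q_\xi=\eps P_\xi+t\qquad\text{for some }\eps\text{ and some }t\in\xi^\perp.
\end{equation}
Let $x\mapsto\varphi(x)+t$ carry $P_\xi$ onto $Q_\xi$. Let $\cM$ consist of the
lines $\mathbb{R}(p-p')$, where $p,p'$ are vertices of $P$ that project to
distinct vertices of $P_\xi$. Since $\dim P_\xi=d-1\ge2$, fact (a) shows that
$\cM$ has at least three lines and that their projections span $\xi^\perp$. A
congruence takes vertices to vertices, so, by (a) again,
$\varphi((p-p')_\xi)=(q-q')_\xi$ for some distinct vertices $q,q'$ of $Q$.
Lemma \ref{rigid} gives $\varphi=\eps I$, which is (\ref{proj}).

{\it Step 2}. Let $U$ be the open dense set of vectors that are orthogonal to no
line of $\cL$. For $u\in U$ and $K\in\{P,-P,Q\}$, the function
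$x\mapsto x\cdot u$ attains its maximum on $K$ at a single vertex $v_K(u)$,
which is a locally constant function of $u$. Put
$$
f_\eps(u)=v_Q(u)-v_{\eps P}(u),\qquad u\in U.
$$
We claim that for all $u,w\in U$,
\begin{equation}\label{either}
f_{1}(u)=f_{1}(w)\qquad\text{or}\qquad f_{-1}(u)=f_{-1}(w).
\end{equation}

Suppose that both vectors $f_{\pm1}(u)-f_{\pm1}(w)$ are non-zero. Take a
non-zero $\xi_0$ orthogonal to $u$ and $w$. By Lemma \ref{angles} there is a
generic $\xi$, parallel to neither of these two vectors, and so close to $\xi_0$
that $u_\xi,w_\xi\in U$, $f_{\pm1}(u_\xi)=f_{\pm1}(u)$ and
$f_{\pm1}(w_\xi)=f_{\pm1}(w)$. Let $\eps$ and $t$ be as in (\ref{proj}). For
$z\in U\cap\xi^\perp$, the only point of $K_\xi$ maximizing $x\cdot z$ is
$(v_K(z))_\xi$, so (\ref{proj}) gives $(f_\eps(z))_\xi=t$. Taking $z=u_\xi$ and
$z=w_\xi$, we find that $f_\eps(u)-f_\eps(w)$ is parallel to $\xi$. This
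contradiction proves (\ref{either}).

{\it Step 3}. One of the functions $f_{\pm1}$ is constant. Indeed, suppose that
$f_1(u)\ne f_1(w)$. Then $f_{-1}(u)=f_{-1}(w)$ by (\ref{either}). For any
$z\in U$, the value $f_1(z)$ differs from at least one of $f_1(u)$, $f_1(w)$, so
(\ref{either}) gives $f_{-1}(z)=f_{-1}(u)=f_{-1}(w)$.

Thus $f_\eps\equiv b$ for some $\eps$ and some $b\in\E^d$. It follows that
$h_Q(u)=h_{\eps P}(u)+b\cdot u$ on $U$, and by continuity on $\E^d$. Hence
$Q=\eps P+b$.

\subsection{The case $2\le k<d-1$}\label{lowproj}
If $J$ is a subspace of dimension $k+1$, then $(P|J)|H=P|H$ and $(Q|J)|H=Q|H$
for each hyperplane $H$ of $J$. By the case already proved, applied in $J$, the
polytopes $P|J$ and $Q|J$ are congruent. So the hypothesis for $k$ implies the
hypothesis for $k+1$, and eventually for $d-1$. \qed

\section{Proof of Theorem \ref{th2}}

Until Section \ref{lowsec} we assume that $k=d-1$.

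\subsection{Main idea}
Suppose that $P\ne\pm Q$. We find an open set of hyperplanes that detect this
and that cut $d$ independent facets at a vertex of $P$. In a generic one of
them, Lemma \ref{rigid} makes the linear part of the congruence equal to
$\pm I$. The $d$ facets then confine its translation vector to a finite set, and
a generic hyperplane contains no non-zero element of this set.

\subsection{Proof}
Assume that $P\ne Q$ and $P\ne-Q$. Let $\Omega$ be the set of all $\xi\ne0$ for
which $Q\cap\xi^\perp$ differs from both $P\cap\xi^\perp$ and
$(-P)\cap\xi^\perp$. Clearly $\Omega=-\Omega$. The set $\Omega$ is open, because
an inequality $\rho_Q(u)\ne\rho_{\eps P}(u)$ with $u\in\xi^\perp$ persists when
$u$ is replaced by $u_\eta$ with $\eta$ close to $\xi$.

{\it Step 1}. We find two edges $vx_1$, $vx_2$ of $P$ such that the open set
$$
\Omega'=\{\xi\in\Omega:\ \xi\cdot v<0,\ \ \xi\cdot x_1>0,\ \ \xi\cdot x_2>0\}
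$$
is not empty.

Interchanging $P$ and $Q$ if necessary, we may assume that some vertex $v$ of
$P$ is not in $Q$. Choose $y\neq0$ with $\rho_Q(y)\ne\rho_{-P}(y)$. Any non-zero
$\xi_0$ orthogonal to $v$ and $y$ belongs to $\Omega$. Let $vx_1,vx_2,vx_3$ be
three edges of $P$. The line through an edge misses the interior of $P$, so no
$x_i$ is a multiple of $v$. Hence, after a small move of $\xi_0$ within
$\Omega\cap v^\perp$, the three numbers $\xi_0\cdot x_i$ are non-zero. Two of
them have the same sign. Renumbering, and replacing $\xi_0$ by $-\xi_0$ if
necessary, we get $\xi_0\cdot x_1>0$ and $\xi_0\cdot x_2>0$. Then
$\xi_0-sv\in\Omega'$ for small $s>0$.

{\it Step 2}. By (b), the normals of the facets of $P$ that contain $vx_1$ or
$vx_2$ span $\E^d$. Choose $d$ of these facets with linearly independent
normals. Let $\Pi_1,\dots,\Pi_d$ be their hyperplanes and $l_1,\dots,l_d$ the
normal lines of these hyperplanes. Then
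\begin{equation}\label{vertex}
\Pi_1\cap\dots\cap\Pi_d=\{v\}.
\end{equation}

Let $\cL$ consist of the normal lines of all facet hyperplanes of $P$ and $Q$.
Let $W$ be the finite set of points each of which is the only common point of
some $d$ facet hyperplanes of $Q$. By Lemma \ref{angles} we can fix
$\xi\in\Omega'$ that is generic for $\cL$ and such that
\begin{equation}\label{avoid}
H=\xi^\perp\ \text{ contains no non-zero vector of the form }\ w\pm v,\quad
w\in W.
\end{equation}

Let $T(x)=\varphi(x)+t$, $t\in H$, carry $P\cap H$ onto $Q\cap H$. Since $H$
strictly separates $v$ from $x_1$ and $x_2$, fact (c) shows that each
$\Pi_i\cap H$ is a facet hyperplane of $P\cap H$. Its image under $T$ is a facet
hyperplane of $Q\cap H$, so, by (c) again,
\begin{equation}\label{facets}
T(\Pi_i\cap H)=\Sigma_i\cap H,\qquad i=1,\dots,d,
\end{equation}
for some facet hyperplanes $\Sigma_i$ of $Q$. Let $l_i'$ be the normal line of
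$\Sigma_i$. Inside $H$, the normal lines of $\Pi_i\cap H$ and $\Sigma_i\cap H$
are $(l_i)_\xi$ and $(l_i')_\xi$, whence $\varphi((l_i)_\xi)=(l_i')_\xi$. The
$d\ge3$ lines $l_i$ span $\E^d$, so their projections span $H$. By Lemma
\ref{rigid}, $\varphi=\eps I$ and $\Sigma_i$ is parallel to $\Pi_i$ for each
$i$.

{\it Step 3}. The hyperplanes $\eps\Pi_i+t$ and $\Sigma_i$ are parallel, and by
(\ref{facets}) they have a common point. So they coincide, and (\ref{vertex})
yields
$$
\Sigma_1\cap\dots\cap\Sigma_d=\{\eps v+t\}.
$$
Thus $t=w-\eps v$ for some $w\in W$. Since $t\in H$, condition (\ref{avoid})
forces $t=0$. But then $Q\cap H=(\eps P)\cap H$, contrary to $\xi\in\Omega$.
Hence $P=Q$ or $P=-Q$.

\subsection{The case $2\le k<d-1$}\label{lowsec}
If $J$ is a subspace of dimension $k+1$, the case already proved applies in $J$
to the polytopes $P\cap J$ and $Q\cap J$, and shows that they are congruent. As
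before, the hypothesis passes from $k$ to $k+1$, and eventually to $d-1$. \qed

\end{document}
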